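\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\Mo}{\mathcal{M}}
\newcommand{\Bb}{\overline{\mathcal{B}}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{The axioms for the Theta class have infinitely many solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H10; 14C15; 14N35}

\begin{abstract}
Norbury introduced classes $\Theta_{g,n}\in H^{4g-4+2n}(\Mb_{g,n},\bq)$ satisfying four axioms. He proved that the axioms fix their intersection numbers with tautological classes, and left open whether they fix the classes themselves. We prove that they do not. The axioms have an infinite-dimensional family of solutions, in which the integrals over the bielliptic loci of genus $12,16,18,20,\dots$ can be prescribed arbitrarily. Uniqueness fails even among tautological classes. The construction also works in the Chow ring.
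\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Write $\Mb_{g,n}$ for the moduli stack of stable complex curves of genus $g$ with $n$ marked points, and $\psi_i$ for the cotangent class at the $i$th point. Coefficients are rational throughout. These spaces are related by the forgetful map $\pi:\Mb_{g,n+1}\to\Mb_{g,n}$ and by the gluing maps
\[
\phi_{\rm irr}:\Mb_{g-1,n+2}\to\Mb_{g,n},\qquad
\phi_{h,I}:\Mb_{h,|I|+1}\times\Mb_{g-h,|J|+1}\to\Mb_{g,n},
\]
where $I\sqcup J=\{1,\dots,n\}$. Using spin curves, Norbury \cite{Nor} constructed classes $\Theta_{g,n}$, for $2g-2+n>0$, such that:
\begin{enumerate}[(i)]
\item $\Theta_{g,n}\in H^{4g-4+2n}(\Mb_{g,n})$;
\item $\phi_{\rm irr}^*\Theta_{g,n}=\Theta_{g-1,n+2}$ and $\phi_{h,I}^*\Theta_{g,n}=\Theta_{h,|I|+1}\times\Theta_{g-h,|J|+1}$;
\item $\Theta_{g,n+1}=\psi_{n+1}\cdot\pi^*\Theta_{g,n}$;
\item $\Theta_{1,1}=3\psi_1$.
\end{enumerate}
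We call any collection with these properties a \emph{solution}, and write $\Theta_g=\Theta_{g,0}$. The axioms in \cite{Nor} ask only for pure degree in (i) and for $\Theta_{1,1}\neq0$ in (iv). The sharper forms above are among the conclusions of the main theorem of that paper.

The same theorem states that all solutions have equal intersection numbers with tautological classes. Norbury also noted that the classes themselves are determined for $g\leq4$, and left their uniqueness in general as an open problem. Since then Chidambaram, Garcia-Failde and Giacchetto \cite{CGG} have proven his conjecture on the Br\'ezin--Gross--Witten tau function, together with the formula for his classes as polynomials in $\kappa$ classes predicted in \cite{KN}. Their argument uses a semisimple deformation supplied by the spin construction, so it does not identify the classes of an arbitrary solution.

In this paper we settle the uniqueness problem in the negative. Let
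\[
G=\{12,16,18,20,22,\dots\}
\]
be the set of weights of non-zero cusp forms for $SL(2,\mathbb Z)$. For $g\in G$ put $n=g-1$, and let $\xi:\Mb_{1,n}\times\Mb_{1,n}\to\Mb_g$ glue the $i$th point of one curve to the $i$th point of the other, for all $i$. Let $\Gamma_\sigma$ be the graph of $\sigma\in S_n$ acting on $\Mb_{1,n}$, and define
\begin{equation}\label{defW}
W=\sum_{\sigma\in S_n}\sgn(\sigma)[\Gamma_\sigma],\qquad C_g=\xi_*W\in H^{4g-4}(\Mb_g).
\end{equation}
Let $\Bb_g\subset\Mb_g$ be the closure of the locus of double covers of genus one curves. It has dimension $2g-2$, so $\Theta_g$ can be integrated over it.

\begin{theorem}\label{main}
Let $\Theta$ be any solution.
\begin{enumerate}[(I)]
\item For each $g_0\in G$ there are solutions $\Theta(s)$, $s\in\bq$, with each $\Theta_{g,n}(s)$ polynomial in $s$, such that $\Theta(0)=\Theta$ and
\[
\Theta_{g,n}(s)=\Theta_{g,n}\ \text{ for } g<g_0,\qquad \Theta_{g_0}(s)=\Theta_{g_0}+sC_{g_0}.
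\]
Moreover $\int_{\Bb_{g_0}}C_{g_0}\neq0$, so these solutions are pairwise distinct.
\item For any rational numbers $(b_g)_{g\in G}$ there is a solution $\Theta'$ with
\[
\int_{\Bb_g}\Theta'_g=b_g\quad\text{for all }g\in G.
\]
\item If $g_0=12$ and $\Theta$ consists of tautological classes, as Norbury's solution does, then so does every $\Theta(s)$.
\item If $\Theta$ satisfies the axioms in the Chow ring, then the solutions in {\rm(I)} and {\rm(II)} can be chosen to do so too.
\end{enumerate}
\end{theorem}

In particular, fixing the classes in finitely many genera never singles out one solution. Nor can Norbury's theorem on intersection numbers be extended from tautological classes to all algebraic classes.

\begin{remark}
Known results on $\Mo_g$ imply that all solutions agree in cohomology for $g\leq9$; see Proposition~\ref{low}. We do not decide the cases $g=10,11$. Canning \cite{Can} conjectures that the even cohomology of $\Mb_{g,n}$ is tautological for $2g+n<24$, which would make $12$ the exact genus where uniqueness first fails. We also do not claim to have found all solutions.
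\end{remark}

The class $C_g$ and the way it is detected come from earlier work. Graber and Pandharipande \cite{GP} showed that a bielliptic class is not tautological by finding a diagonal in its pull-back to $\Mb_{1,11}\times\Mb_{1,11}$. Van Zelm \cite{vZ} carried this over to $\Mo_{12}$, and it was extended to all $g\in G$ in \cite{ACC}. Building on \cite{PT,Pet}, Canning \cite{Can} found a tautological class on $\Mb_{12}$ which pairs to zero with all tautological classes but not with $\Bb_{12}$.

The class $C_g$ restricts to zero on the boundary. The idea of deforming a cohomological field theory by such a class is due to Pandharipande and Zvonkine \cite{PZ}; see also \cite{DSVV}. They choose a state space for which no correction in higher genus is needed. Here that freedom is absent. By (iii), a change in $\Theta_g$ changes every $\Theta_{g,n}$, and by (ii) it then prescribes new boundary values in every higher genus. The new content of Theorem~\ref{main} is that these infinitely many extension problems can all be solved.

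In Section~\ref{sec:calc} we rewrite the axioms as one linear equation. Section~\ref{sec:null} shows that a Leibniz rule forces an infinite family of classes to vanish, and Section~\ref{sec:one} verifies this rule for $W$. In Section~\ref{sec:exist} the vanishing is used to write down an explicit symmetry of the linear equation. Theorem~\ref{main} is proven in Section~\ref{sec:unique}.

\section{Gluing and forgetting}\label{sec:calc}

In Sections~\ref{sec:calc}--\ref{sec:exist} a \emph{class} may be read throughout either as a homology class of even degree or as an element of a Chow group. Homology and cohomology are identified by Poincar\'e duality, and dimension means complex dimension. Thus (i) says that $\Theta_{g,n}$ has dimension $g-1$.

\subsection{Notation}
For a finite set $S$ let $\Mb^\bullet_S$ be the stack of possibly disconnected stable curves marked by $S$. The empty curve is allowed when $S=\varnothing$. Let $V_S$ be the product, over the connected components of this stack, of their spaces of classes. The elements of $S$ are the \emph{legs} of $Y\in V_S$. We write $Y(a,b,\dots)$ to display some of them, and relabel legs by substitution. We use the following conventions.
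\begin{itemize}
\item The product $V_S\times V_{S'}\to V_{S\sqcup S'}$ is push-forward under disjoint union.
\item A Greek letter occurring twice denotes push-forward under the map gluing the two corresponding legs.
\item $\br{a_1,\dots,a_n}_g$ is the fundamental class of $\Mb_{g,n}$, and $h_a=\br{a,\alpha,\alpha}_0$.
\item $Y(ab)=Y(\alpha)\br{\alpha,a,b}_0$. This multiplication of legs is commutative. It is associative because the boundary points of $\Mb_{0,4}$ are equivalent.
\item Substituting $\un$ for a leg denotes push-forward under the map forgetting it. This is taken to be zero on components of $\Mb^\bullet_S$ where the forgetful map is not defined. We have $Y(\un a)=Y(a)$.
\item $\nabla_x:V_S\to V_{S\sqcup\{x\}}$ is pull-back to the universal curve, which is a union of components of $\Mb^\bullet_{S\sqcup\{x\}}$. We put $P_x=\psi_x\nabla_x$.
\item $\partial:V_S\to V_{S\sqcup\{u,v\}}$ is pull-back under the map gluing $u$ to $v$. It records the restrictions to all boundary divisors at once.
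\end{itemize}

The operators $\nabla_x$, $P_x$ and $\partial$ are derivations of the product, and $\nabla_x$ and $P_x$ commute with gluing. The standard formulae for pull-backs and boundary intersections, see \cite[Section 3]{AC} and \cite[Appendix A]{GP}, take the following form for $Y\in V_S$:
\begin{align}
\psi_a\nabla_xY&=\nabla_x\psi_aY+Y(ax),\qquad a\in S,\label{psi}\\
P_x\nabla_qY&=\nabla_qP_xY+(\nabla_\alpha Y)\br{\alpha,q,x}_0,\label{Pnabla}\\
\partial[Y(\alpha,\alpha)]&=(\partial Y)(\alpha,\alpha)-(\psi_u+\psi_v)\big(Y(u,v)+Y(v,u)\big),\label{dglue}\\
\partial\nabla_xY&=\nabla_x\partial Y+\sum_{a\in S}\big(\br{a,x,u}_0\,Y|_{a=v}+\br{a,x,v}_0\,Y|_{a=u}\big).\label{dnabla}
\end{align}
Here \eqref{Pnabla} is \eqref{psi} applied to $\nabla_xY$. The last term of \eqref{dglue} is the excess contribution from cutting the node that was just glued, with its two orientations. The sum in \eqref{dnabla} comes from the divisors on which $x$ meets a leg. We also need the basic relations
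\begin{equation}\label{small}
\begin{aligned}
P_x\br{a,b,c}_0&=\br{ax,b,c}_0,&\psi_a\br a_1&=\tfrac1{24}h_a,\\
P_x\br a_1&=\br{ax}_1+\tfrac1{24}\br{a,x,\alpha,\alpha}_0,\qquad&\partial\br a_1&=\br{a,u,v}_0.
\end{aligned}
\end{equation}
Finally, suppose that $Y$ is supported where the leg $f$ lies on a connected component of genus at least two. Base change and the projection formula give
\begin{equation}\label{forget}
\partial(Y|_{f=\un})=(\partial Y)|_{f=\un},\qquad P_x(Y|_{f=\un})=\big(P_xY-Y(fx)\big)|_{f=\un}.
\end{equation}

\subsection{A linear form of the axioms}
Put $\hat P_x=P_x+\frac18h_x$, where $h_x$ acts by multiplication. As with the quantum master equation \cite{Cos}, passing to disconnected curves makes the gluing axiom linear.

\begin{lemma}\label{master}
For $g\geq2$ let $\Omega_g$ be a class of dimension $g-1$ on $\Mb_g$. Put $\Omega=\sum_g\Omega_g$ and $Z=e^\Omega\in V_\varnothing$. There is a solution with $\Theta_g=\Omega_g$ for all $g\geq2$ if and only if
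\begin{equation}\label{ME}
\partial Z=\hat P_v\hat P_uZ.
\end{equation}
This solution is determined by $\Omega$.
\end{lemma}

\begin{proof}
Axioms (i), (iii) and (iv) force $\Theta_{0,n}=0$, $\Theta_{1,1}=\frac18h$ and $\Theta_{g,n+1}=P_{n+1}\Theta_{g,n}$. Take these as definitions. The resulting classes are symmetric, since $P_xP_y=\psi_x\psi_y\nabla_x\nabla_y$ by \eqref{psi}, and $P_xh_y=P_yh_x$. Writing $\Theta_{\bullet,n}=\sum_{g\geq1}\Theta_{g,n}$, we have
\[
\partial Z=(\partial\Omega)Z,\qquad
\hat P_v\hat P_uZ=\big(\Theta_{\bullet,2}(u,v)+\Theta_{\bullet,1}(u)\Theta_{\bullet,1}(v)\big)Z.
\]
Since $Z$ is invertible, \eqref{ME} is equivalent to (ii) for $n=0$. Axiom (ii) holds for $(g,n)=(1,1)$ by dimension. Multiplying \eqref{dnabla} by $\psi_x$ gives $\partial P_x=P_x\partial$. As $P_x$ is a derivation, (ii) for $(g,n)$ implies (ii) for $(g,n+1)$.
\end{proof}

\section{Null classes}\label{sec:null}

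We now consider classes $Y=Y(f)$ with a distinguished leg $f$, called the \emph{root}. There may be other legs. Define
\begin{gather*}
o_aY=Y(fa),\qquad LY=\nabla_\alpha[Y(f\alpha)],\qquad EY=Y(f\alpha)\br\alpha_1,\\
N_rY=Y(f\alpha_1\cdots\alpha_r)\br{\alpha_1,\dots,\alpha_r,x,y}_0,\qquad r\geq2.
\end{gather*}
In detail, $LY$ is obtained from $\nabla_q[Y(fp)]$ by gluing $p$ to $q$. So $L$ joins a point next to the root to a point moving over the whole curve, while $E$ attaches a varying elliptic tail next to the root. The operators $o_a$ commute with each other, with $E$ and with $N_r$.

Since $\nabla$ is a derivation, for any class $U$ without a root we have
\begin{align}
L(YU)&=(LY)U+Y(f\alpha)\nabla_\alpha U,\label{Lprod}\\
Lo_aY&=o_aLY+Y(\alpha\beta)\br{\alpha,\beta,f,a}_0.\label{Lo}
\end{align}
For \eqref{Lo}, apply $\nabla_q$ to $Y(fap)=Y(\beta p)\br{\beta,f,a}_0$.

Suppose that $N_2Y=0$. Setting the root equal to $\un$ shows that the last term of \eqref{Lo} vanishes. The same holds with $o_{a_1}\cdots o_{a_j}Y$ in place of $Y$. Applying \eqref{Lprod} to the product defining $N_rY$, we conclude that
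\begin{equation}\label{LN}
N_2Y=0\quad\Longrightarrow\quad Lo_aY=o_aLY\quad\text{and}\quad LN_rY=N_rLY+N_{r+1}Y.
\end{equation}

\begin{definition}
A class $Y$ with root $f$ is \emph{null} if $\psi_fY=0$ and $N_rY=0$ for all $r\geq2$.
\end{definition}

\begin{lemma}\label{closed}
If $Y$ is null, then so are $o_aY$, $YU$, $EY$ and $LY$.
\end{lemma}

\begin{proof}
Only $LY$ needs an argument. We have $N_rLY=0$ by \eqref{LN}, and $\psi_fLY=Y(f\alpha\alpha)$ by \eqref{psi}. Since $\psi_x$ is the class of a point on $\Mb_{0,4}$, we have $0=\psi_xN_2Y=Y(fxy\alpha\alpha)$. Now set $x=y=\un$.
\end{proof}

Our null classes will come from classes which obey the same identities as the K\"ahler differentials $f\,da_1\wedge\dots\wedge da_k$.

\begin{definition}
A \emph{$k$-form} is a class $T(f;a_1,\dots,a_k)$ with root $f$, possibly having further legs, which is alternating in $a_1,\dots,a_k$ and satisfies
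\begin{equation}\label{leib}
T(f;aa',a_2,\dots,a_k)=T(fa;a',a_2,\dots,a_k)+T(fa';a,a_2,\dots,a_k).
\end{equation}
\end{definition}

The rule \eqref{leib} then holds in each of the $k$ arguments. If $T$ is a $k$-form, then so is $o_aT$, and $T$ is also a $(k-1)$-form.

\begin{lemma}\label{two}
If $T$ is a $2$-form then $T(\alpha\beta;a,b)\br{\alpha,\beta,x,y}_0=0$, and $N_2T=0$.
\end{lemma}

\begin{proof}
Apply $\nabla_x$ to $\br{p,a,\gamma}_0\br{\gamma,y,q}_0=\br{p,y,\gamma}_0\br{\gamma,a,q}_0$. This gives the following relation on $\Mb_{0,5}$:
\[
\br{pa,q,x,y}_0-\br{p,qa,x,y}_0=\br{py,q,x,a}_0-\br{p,qy,x,a}_0.
\]
Glue $q$ to the root of $T$ and $p$ to its first alternating leg, to get
\begin{multline*}
\big(T(\beta;\alpha a,b)-T(\beta a;\alpha,b)\big)\br{\alpha,\beta,x,y}_0\\
=\big(T(\beta;\alpha y,b)-T(\beta y;\alpha,b)\big)\br{\alpha,\beta,x,a}_0.
\end{multline*}
By \eqref{leib}, this says that $T(\alpha\beta;a,b)\br{\alpha,\beta,x,y}_0$ is symmetric in $y$ and $a$. It is also antisymmetric in $a$ and $b$. The transpositions $(y\,a)$ and $(a\,b)$ are conjugate in the group they generate, so the class is zero. Applying this to the $2$-form obtained by multiplying the root of $T$ by a new leg gives $N_2T=0$.
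\end{proof}

\begin{proposition}\label{three}
If $T$ is a $3$-form then so is $LT$, and $N_rT=0$ for all $r\geq2$.
\end{proposition}

\begin{proof}
Expanding by \eqref{leib} and cancelling $T(fe;b,b',c)$ against $T(fe;b',b,c)$, we find
\begin{align*}
T(f;eb,b',c)+T(f;eb',b,c)&=T(fb;e,b',c)+T(fb';e,b,c)\\
&=T(f;e,bb',c).
\end{align*}
So $T(f;e,b,c)$ is a $2$-form in $b,c$ when $e$ is taken as the root. Lemma~\ref{two} and \eqref{leib} give
\begin{equation}\label{dN}
0=T(f;\alpha\beta,b,c)\br{\alpha,\beta,x,y}_0=2\,T(f\beta;\alpha,b,c)\br{\alpha,\beta,x,y}_0.
\end{equation}
Return to the root $f$ and apply $L$ to \eqref{leib}. By \eqref{Lprod}, the left side becomes
\[
(LT)(f;aa',b,c)+T(f\beta;\alpha,b,c)\br{\alpha,\beta,a,a'}_0,
\]
and the second term vanishes by \eqref{dN}. Since $N_2T=0$, by \eqref{LN} the right side becomes $(LT)(fa;a',b,c)+(LT)(fa';a,b,c)$. Clearly $LT$ is alternating, so it is a $3$-form.

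The operator $N_2$ annihilates all $3$-forms. If $N_r$ does, then so does $N_{r+1}$, because $N_{r+1}T=LN_rT-N_rLT$ by \eqref{LN}.
\end{proof}

\section{Genus one}\label{sec:one}

The input for the construction of Section~\ref{sec:exist} is a class of the following kind.

\begin{definition}
A \emph{seed} of genus $g\geq7$ is a null class $D$ of dimension $g-1$ on $\Mb_{g,1}$ such that
\[
\partial D=0,\qquad P_xD=(2g-1)\,o_xD.
\]
\end{definition}

Fix $g\in G$ and $n=g-1$. Write the class \eqref{defW} as $W(a_1,\dots,a_n\,|\,b_1,\dots,b_n)$. It has dimension $n$ and is alternating in each of the two groups of legs.

\begin{lemma}\label{Wlem}
The class $W$ has the following properties.
\begin{enumerate}[(a)]
\item $\partial W=0$, and every $\psi$ class annihilates $W$.
\item $P_xW=\sum_iW(\dots,a_ix,\dots)+\sum_iW(\dots,b_ix,\dots)$.
\item In any two arguments from the first group,
\[
W(ab,cd)+W(ac,bd)=W(abc,d)+W(a,bcd).
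\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The source of each boundary map of $\Mb_{1,n}$ has a genus zero factor. This factor carries a set $I$ of at least two of the original points, and one or two other points. The pull-back of $W$ is alternating in $I$. By \cite{Keel}, classes on a product $\Mb_{0,m}\times X$ are spanned by products of strata classes with classes on $X$. So it suffices to show that each stratum class of the genus zero factor is fixed by a transposition in $I$.

This is clear if two points of $I$ lie on one vertex. Otherwise each end vertex of the tree carries a point outside $I$. The tree is then a chain of trivalent vertices, so the stratum is a point and its class is invariant. Hence $\partial W=0$. The claim on $\psi$ classes follows from the genus one relation
\begin{equation}\label{psione}
\psi_x=\tfrac1{12}\delta_{\rm irr}+\sum_{I\ni x}\delta_{0,I},
\end{equation}
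where $\delta_{0,I}$ is the divisor with a rational tail carrying $I$.

By (a), the pull-back of $W$ under any forgetful map vanishes on each stratum that maps into the boundary. The remaining strata of $\Mb_{1,n+k}$ have a genus one vertex, and each rational tail carries at most one of the original $n$ points.

(b) In \eqref{psione} for $\Mb_{1,n+1}$, only the divisors with $|I|=2$ contribute.

(c) Getzler's relation \cite{Get} on $\Mb_{1,4}$, which holds in the Chow group by \cite{Pan}, has the form
\[
12\Delta_{2,2}-4\Delta_{2,3}+\dots=0.
\]
Here $\Delta_{2,2}$ is the sum of the three strata with two $2$-pointed rational tails. The class $\Delta_{2,3}$ is the sum of the twelve strata with a $3$-pointed rational tail having two components. Each omitted stratum either has no genus one vertex or has all four points on one rational tail.

Name the four points $a,b,c,d$, where $a,d$ are the two given legs of $W$. Pull the relation back to $\Mb_{1,n+2}$ and multiply by the pull-back of $W$ under the map forgetting $b,c$. Only strata in which $a$ and $d$ share no tail, and the other $n-2$ points lie on the genus one vertex, contribute. There are two from $\Delta_{2,2}$, giving $W(ab,cd)+W(ac,bd)$. There are six from $\Delta_{2,3}$, giving $3W(abc,d)+3W(a,bcd)$.
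\end{proof}

For $n=11$, the cohomological relations in Lemma~\ref{Wlem} can also be read off from the description of $H^{11}(\Mb_{1,m})$ in \cite{CLP}.

\begin{proposition}\label{seed}
The class
\[
D(f)=W(f\alpha_1,\alpha_2,\dots,\alpha_n\,|\,\alpha_1,\dots,\alpha_n)
\]
is a seed of genus $g$, and $D(\un)=C_g$.
\end{proposition}

\begin{proof}
Clearly $D$ has dimension $g-1$ and $D(\un)=C_g$. The root lies on a trivalent rational vertex, so $\psi_fD=0$. By \eqref{dglue} and Lemma~\ref{Wlem}(a), $\partial D=0$. For the other two properties we use the following observation.
\begin{quote}
$(*)$ A class $W(\dots|\,\alpha_1,\dots,\alpha_n)$ vanishes if one argument in the first group contains a product $\alpha_i\alpha_j$ with $i\neq j$.
\end{quote}
Indeed, a symmetric pair of legs is then glued to an antisymmetric pair.

Take the first leg of $W$ as its root. For $i=2,3,4$ let $\delta^i_a$ be multiplication of the $i$th argument by $a$, minus $o_a$. These operations commute with each other and with the operators $o$. Lemma~\ref{Wlem}(c) says that $\delta^i_a\delta^i_{a'}W=0$, or equivalently
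\[
\delta^i_{aa'}W=(o_a\delta^i_{a'}+o_{a'}\delta^i_a)W.
\]
It follows that
\[
T(f;a,b,c)=\big(\delta^2_a\delta^3_b\delta^4_c\,W(f,a_2,a_3,a_4,\dots)\big)\big|_{a_2=a_3=a_4=\un}
\]
is a $3$-form. It equals $W(f,a,b,c,\dots)$ plus terms whose first argument contains $fa$, $fb$ or $fc$. By $(*)$ we may therefore replace $W$ by $T$ in the definition of $D$. Proposition~\ref{three} now gives $N_rD=0$ for all $r\geq2$, so $D$ is null.

By Lemma~\ref{Wlem}(b) and \eqref{small}, $P_xD$ is a sum of $2n+1=2g-1$ terms, one for each leg of $W$ and one for the trivalent vertex. Those from $a_1$, $b_1$ and the trivalent vertex equal $o_xD$ by associativity. By symmetry, each of the others equals $W(f\alpha_1,x\alpha_2,\dots|\,\alpha_1,\dots,\alpha_n)$. Lemma~\ref{Wlem}(c) with $d=\un$ gives
\[
W(f\alpha_1,x\alpha_2)=W(f\alpha_1x,\alpha_2)+W(f\alpha_1\alpha_2,x)-W(f\alpha_1\alpha_2x,\un),
\]
where we display only the first two arguments. The first term on the right is $o_xD$, and the other two vanish by $(*)$.
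\end{proof}

\section{Existence of deformations}\label{sec:exist}

In this section we prove that every seed extends to a family of solutions.

\begin{theorem}\label{flow}
Let $\Theta$ be a solution and let $D$ be a seed of genus $g_0$. There are solutions $\Theta(s)$, polynomial in $s$ for each $(g,n)$, such that $\Theta(0)=\Theta$, $\Theta_{g,n}(s)=\Theta_{g,n}$ for $g<g_0$, and $\Theta_{g_0}(s)=\Theta_{g_0}+sD(\un)$.
\end{theorem}

\subsection{Commutation relations}
For $\nu\in\bq$ define
\[
M=L+24(1+\nu)E,\qquad R_x=P_x-o_x+\nu h_x.
\]
We will use $\nu=0$ and $\nu=\frac18$. By Lemma~\ref{closed} and \eqref{LN}, the operator $M$ preserves null classes and commutes with $o_x$ on them.

\begin{lemma}\label{comm}
Let $Y$ be null and $m\geq0$. Then
\begin{equation}\label{RM}
R_xM^mY=M^m(R_x+2m\,o_x)Y.
\end{equation}
If the root is the only leg of $Y$, then also
\begin{equation}\label{dM}
\partial M^mY=M^m\partial Y+mM^{m-1}\big((22+24\nu-2m)\,o_uo_v-o_uR_v-o_vR_u\big)Y.
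\end{equation}
\end{lemma}

\begin{proof}
By \eqref{small} we have $P_xo_pY=o_p(P_x+o_x)Y$. Put $F=Y(f\beta)\br{\beta,x,\alpha,\alpha}_0$. We claim that
\begin{align*}
P_xLY&=L(P_x+2o_x)Y-F,\\
P_xEY&=E(P_x+2o_x)Y+\tfrac1{24}F,\\
h_xLY&=L(h_xY)-F.
\end{align*}
The second identity follows from \eqref{small} and the third from \eqref{Lprod}. For the first, \eqref{Pnabla} gives
\[
P_xLY=L(P_x+o_x)Y+\nabla_\alpha[Y(f\beta)]\br{\alpha,\beta,x}_0.
\]
Applying $\nabla_q$ to $Y(fxp)=Y(f\beta)\br{\beta,x,p}_0$ and gluing $p$ to $q$ shows that the last term equals $Lo_xY-F$. This proves the claim. In $R_xMY$ the total coefficient of $F$ is $-1+(1+\nu)-\nu=0$. This gives \eqref{RM} for $m=1$, and induction gives it for all $m$.

Now let $f$ be the only leg. Since $\psi_fY=0$, \eqref{dglue} gives $\partial o_pY=o_p\partial Y$. We compute $\partial LY$ by applying \eqref{dglue} to $\nabla_qo_pY$. By \eqref{dnabla}, summed over the legs $p$ and $f$, the first term of \eqref{dglue} is
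\[
L\partial Y+(h_uo_v+h_vo_u)Y+2o_uo_vY.
\]
By \eqref{psi} we have $(\psi_p+\psi_q)\nabla_qo_pY=o_p(P_q+2o_q)Y$. So the excess term is $-(o_uP_v+o_vP_u+4o_uo_v)Y$, and
\begin{equation}\label{dL}
\partial LY=L\partial Y+\big(h_uo_v+h_vo_u-o_uP_v-o_vP_u-2o_uo_v\big)Y.
\end{equation}
Similarly \eqref{dglue} and \eqref{small} give
\begin{equation}\label{dE}
\partial EY=E\partial Y+\big(o_uo_v-\tfrac1{24}(h_uo_v+h_vo_u)\big)Y.
\end{equation}
Combining these, we get
\[
\partial MY=M\partial Y+\big((20+24\nu)\,o_uo_v-o_uR_v-o_vR_u\big)Y.
\]
Apply this to $M^jY$ for $0\leq j<m$ and use \eqref{RM}. Since $\sum_{j<m}(20+24\nu-4j)=m(22+24\nu-2m)$, we obtain \eqref{dM}.
\end{proof}

\subsection{A symmetry of the linear equation}
Fix a seed $D$ of genus $g_0$ and put
\[
\chi_k=2g_0-2+2k,\qquad e_k=k(22-2k-2\chi_0).
\]
Since $g_0\geq7$, we have $e_k\neq0$ for $k\geq1$. Define $D_{-1}=0$ and
\[
D_k=\frac{(L+24E)^kD}{e_1\cdots e_k},\qquad k\geq0.
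\]
This is a null class of dimension $g_0+k-1$ on $\Mb_{g_0+k,1}$. When $\nu=0$ we have $R_xD=\chi_0\,o_xD$, so Lemma~\ref{comm} gives
\begin{equation}\label{tower}
(P_x-o_x)D_k=\chi_k\,o_xD_k,\qquad\partial D_k=o_uo_vD_{k-1}.
\end{equation}

From now on $\nu=\frac18$, so that $M=L+27E$ and $R_x=\hat P_x-o_x$. Define a linear operator $\co$ on $V_\varnothing$ by
\begin{equation}\label{defO}
\co Z=\sum_{k,m\geq0}c_{k,m}\frac{M^m}{m!}(D_kZ)\Big|_{f=\un},\qquad
c_{k,m}=(-1)^m\prod_{j=0}^{k+m-1}\chi_j\ \prod_{j=0}^{k-1}(24-\chi_j).
\end{equation}
The $(k,m)$ term lowers the Euler characteristic of the smoothed curve by $\chi_{k+m}$. Hence the sum is finite on each component of $\Mb^\bullet_\varnothing$.

\begin{proposition}\label{symm}
If $Z\in V_\varnothing$ satisfies \eqref{ME}, then so does $\co Z$.
\end{proposition}

\begin{proof}
Put
\[
Y_k=D_kZ,\qquad A_k=(o_uD_k)\hat P_vZ+(o_vD_k)\hat P_uZ,\qquad B_k=(o_uo_vD_k)Z.
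\]
By \eqref{tower},
\begin{equation}\label{RY}
(R_u+2m\,o_u)Y_k=\chi_{k+m}(o_uD_k)Z+D_k\hat P_uZ.
\end{equation}
Both $Y_k$ and the class \eqref{RY} are null, so \eqref{RM} can be used twice. Since $(P_v-o_v)o_uD_k=(\chi_k+1)o_uo_vD_k$, it gives
\[
R_vR_u\frac{M^m}{m!}Y_k=\frac{M^m}{m!}\Big(\chi_{k+m}(\chi_{k+m}+1)B_k+\chi_{k+m}A_k+D_k\hat P_v\hat P_uZ\Big).
\]
From \eqref{RY} we also get $(o_uR_v+o_vR_u)Y_k=A_k+2\chi_kB_k$. So \eqref{dM} and \eqref{tower} give
\[
\partial\frac{M^m}{m!}Y_k=\frac{M^m}{m!}\big(B_{k-1}+D_k\partial Z\big)+\frac{M^{m-1}}{(m-1)!}\big((25-2m-2\chi_k)B_k-A_k\big),
\]
where the last term is absent for $m=0$.

Now apply $\partial-R_vR_u$ to $\sum c_{k,m}M^mY_k/m!$. The terms containing $\partial Z$ and $\hat P_v\hat P_uZ$ cancel by \eqref{ME}. The coefficient of $M^mA_k/m!$ is
\[
-c_{k,m+1}-\chi_{k+m}c_{k,m}=0.
\]
The coefficient of $M^mB_k/m!$ is
\begin{multline*}
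c_{k+1,m}-\chi_{k+m}(\chi_{k+m}+1)c_{k,m}+(23-2m-2\chi_k)c_{k,m+1}\\
=\chi_{k+m}c_{k,m}\big((24-\chi_k)-(\chi_k+2m+1)-(23-2m-2\chi_k)\big)=0.
\end{multline*}
So the result is zero. Setting $f=\un$ and using \eqref{forget} gives $(\partial-\hat P_v\hat P_u)\co Z=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{flow}]
Let $\Omega=\sum_{g\geq2}\Omega_g$, where $\Omega_g$ is any class of dimension $g-1$ on $\Mb_g$. By \eqref{Lprod},
\[
M(Ye^\Omega)=(M_\Omega Y)e^\Omega,\qquad\text{where}\quad M_\Omega Y=MY+Y(f\alpha)\nabla_\alpha\Omega.
\]
Hence $\co e^\Omega=X(\Omega)e^\Omega$, with
\begin{equation}\label{defX}
X(\Omega)=\sum_{k,m\geq0}c_{k,m}\frac{M_\Omega^m}{m!}D_k\Big|_{f=\un}.
\end{equation}
Suppose $Y$ has dimension $g-1$ on $\Mb_{g,1}$. Then $MY$ has dimension $g$ on $\Mb_{g+1,1}$, and $Y(f\alpha)\nabla_\alpha\Omega_j$ has dimension $g+j-1$ on $\Mb_{g+j,1}$. So $X(\Omega)$ is supported on connected curves, and its genus $g$ part $X_g$ has dimension $g-1$. Moreover $X_g=0$ for $g<g_0$, $X_{g_0}=D(\un)$, and in general $X_g$ is a polynomial function of the $\Omega_j$ with $j\leq g-g_0$.

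The equation
\begin{equation}\label{ode}
\frac{d}{ds}\Omega(s)=X(\Omega(s)),\qquad\Omega(0)=\sum_{g\geq2}\Theta_g,
\end{equation}
can therefore be solved by induction on the genus, and each $\Omega_g(s)$ is a polynomial in $s$. The class $Z(s)=e^{\Omega(s)}$ is polynomial in $s$ on each component of $\Mb^\bullet_\varnothing$, and satisfies $Z'(s)=\co Z(s)$. Thus
\[
Z(s)=\sum_{j\geq0}\frac{s^j}{j!}\,\co^jZ(0).
\]
By Lemma~\ref{master}, $Z(0)$ satisfies \eqref{ME}. By Proposition~\ref{symm} and linearity, so does $Z(s)$. Lemma~\ref{master} now produces the required solutions, with $\Theta_g(s)=\Omega_g(s)$.
\end{proof}

\begin{example}
Take $g_0=12$. Then $c_{0,1}=-22$, $c_{1,0}=44$ and $e_1=-24$, so
\[
\Theta_{13}(s)=\Theta_{13}-s\big(\tfrac{143}{6}LD+638\,ED\big)\big|_{f=\un}.
\]
By \eqref{dL} and \eqref{dE}, the boundary restriction of the coefficient of $s$ is
\[
506\,D(uv)+\tfrac{22}{8}\big(h_uD(v)+h_vD(u)\big).
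\]
This is what (ii) requires. Indeed $\Theta_{1,1}=\frac18h$, and by (iii) the classes $\Theta_{12,1}$ and $\Theta_{12,2}$ change by $22s\,D(u)$ and $22\cdot23\,s\,D(uv)$.
\end{example}

\section{Uniqueness}\label{sec:unique}

It remains to show that the deformations are non-trivial. The description of $\xi^*[\Bb_g]$ in the next proof is the one used in \cite{GP,vZ,ACC}.

\begin{proposition}\label{biell}
For $g\in G$ we have $\int_{\Bb_g}C_g\neq0$.
\end{proposition}

\begin{proof}
Every curve in $\Bb_g$ has an involution whose quotient has arithmetic genus one. Consider such an involution on a union of two smooth genus one curves meeting in $n=g-1$ nodes. If it preserved the components, the quotient would have two components meeting in at least $n/2$ points, and so would have genus greater than one. So it exchanges the components. The quotient is then a genus one curve with a node for each pair of exchanged nodes. Hence all nodes are fixed, and the two pointed curves are isomorphic.

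Conversely, two copies of a pointed curve glued in this way give a point of $\Bb_g$. Inserting at each node a rational bridge with two ramification points produces an admissible double cover.

Thus $\xi^{-1}(\Bb_g)$ meets $\Mo_{1,n}\times\Mo_{1,n}$ exactly in the diagonal $\Delta$, which has the expected codimension $g-1$. So $\xi^*[\Bb_g]$ is the sum of $\mu[\Delta]$, for some $\mu>0$, and a cycle supported on the boundary. By Lemma~\ref{Wlem}(a) the latter pairs to zero with $W$. The Lefschetz formula gives
\[
\int_{\Bb_g}C_g=\mu\sum_{\sigma\in S_n}\sgn(\sigma)\,[\Gamma_\sigma]\cdot[\Delta]
=\mu\,n!\sum_i(-1)^i\dim H^i(\Mb_{1,n})^{\rm alt},
\]
where the superscript denotes the alternating part. Consani and Faber \cite{CF} prove that for $n>1$ this part lies in degree $n$ and is the parabolic cohomology attached to cusp forms of weight $n+1=g$. Its dimension is twice that of the space of these cusp forms, which is non-zero for $g\in G$.
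\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (I) follows from Theorem~\ref{flow} and Propositions~\ref{seed} and~\ref{biell}.

For (II), apply (I) to the elements of $G$ in increasing order, each time to the solution obtained at the previous step. At the step $g$ there is a unique $s$ for which the integral over $\Bb_g$ becomes $b_g$. Later steps do not alter the classes of genus at most $g$. So each class changes only finitely often. Each instance of an axiom involves finitely many classes, so the limit is a solution.

For (III), gluing one pair of points factors $\xi$ through $\Mb_{2,20}$. So $C_{12}$ is the push-forward of a class in $H^{24}(\Mb_{2,20})$. The group $H^k(\Mb_{2,20})$ is tautological for all even $k\neq22$, by \cite{PT} and \cite[Theorem 3.8]{Pet}; see \cite[Section 3.2]{Can} for this statement. Hence $C_{12}$ is tautological. By \eqref{forget} we have $P_xC_{12}=22D(x)$, so $D$ is tautological too. The operations in \eqref{defX} are forgetful pull-backs and forgetful or gluing push-forwards, and these preserve tautological classes. By induction on the genus in \eqref{ode}, every $\Theta_g(s)$ is tautological, and then so is every $\Theta_{g,n}(s)$. Norbury's classes are tautological by \cite{CGG}.

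Part (IV) holds because Sections~\ref{sec:calc}--\ref{sec:exist} apply to Chow groups.
\end{proof}

Finally, we record the range in which uniqueness follows from known results by the boundary argument of \cite{Nor}.

\begin{proposition}\label{low}
Any two solutions agree in cohomology for $g\leq9$ and all $n$.
\end{proposition}

\begin{proof}
They agree for $g\leq1$. Let $2\leq g\leq9$ and suppose they agree in lower genus. By (ii), the difference $\Theta_g-\Theta'_g$ pairs to zero with all push-forwards under boundary maps. By \cite[Corollaire 8.2.8]{Del}, these span the kernel of the restriction $H^{2g-2}(\Mb_g)\to H^{2g-2}(\Mo_g)$.

For $g\leq9$ the image of $H^*(\Mb_g)$ in $H^*(\Mo_g)$ is tautological; see \cite{CL} and \cite[Remarks 3.1 and 3.11]{Lar}. The tautological ring of $\Mo_g$ vanishes in codimension $g-1$ by \cite{Loo}. So the kernel is all of $H^{2g-2}(\Mb_g)$, and $\Theta_g=\Theta_g'$ by Poincar\'e duality. Axiom (iii) gives the claim for all $n$.
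\end{proof}

\end{document}
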